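\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inv}{inv}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}

\begin{document}
\title{A local-global theorem for arbitrary Galois automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local-global identity for character degrees and fields of values that holds for every finite group, every prime and every Galois automorphism. It takes place in the Witt group of the ground field. We obtain a sign version of the McKay--Navarro conjecture for $p=2$ and the whole absolute Galois group of $\Q$, and a quadratic McKay correspondence over $\Q$ for the adjoint groups of Lie type, including the Suzuki and Ree groups, in defining characteristic. We also show that the Galois group in the McKay--Navarro conjecture itself cannot be enlarged.
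\end{abstract}
\maketitle

\section{Introduction}
Local-global conjectures predict which information about the characters of a finite group $G$ can be recovered from the normalizers of its $p$-subgroups.

Let $P\in\Syl_p(G)$. The McKay conjecture, now a theorem of Cabanes and Sp\"ath \cite{CS}, says that $G$ and $N_G(P)$ have equally many irreducible characters of degree prime to $p$. Navarro \cite{Nav} conjectured that this equality respects the action of the decomposition group $\mathcal H$ at $p$, and Turull \cite{Tur} added the Schur indices over $\Q_p$. Navarro's conjecture was reduced to simple groups in \cite{NSV}. The resulting condition was verified for the Suzuki and Ree groups by Johansson \cite{Joh}, and the conjecture is known for $p=2$ \cite{RS}. Farmar and Taylor \cite{FT} proved Turull's version for finite reductive groups in defining characteristic.

All these statements are about $\Q_p$, and they fail over $\Q$. For $A_5$ and $p=2$, the global characters generate $\Q(\sqrt5)$ and the local ones generate $\Q(\sqrt{-3})$. In this paper we ask what remains true over $\Q$. It turns out that the quadratic part of the discrepancy is compensated by the character degrees.

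Let $F$ be a field of characteristic $0$ and $W(F)$ its Witt group. For an $FG$-module $M$, let
$$\Psi_G(M)=\Bigl[\End_{FG}(M),\ (x,y)\mapsto \tfrac{1}{|G|}\tr_M(xy)\Bigr]\in W(F).$$
This is additive in $M$, so it is defined for virtual modules. If $M$ is simple and $\chi\in\Irr(G)$ is a constituent of its character, then $\Psi_G(M)$ is the reduced trace form over $F$ of the division algebra of $\chi$, scaled by $\chi(1)/|G|$. It thus involves the degree, the field of values and the Brauer class of $\chi$.

Let $\mathcal C$ be a set of representatives for the $G$-classes of chains of nontrivial $p$-subgroups, including the empty chain. We write $|C|$ for the number of terms of $C\in\mathcal C$ and $G_C$ for its stabilizer. Our main result is the following.

\begin{theoremA}\label{A}
Let $G$ be a finite group, $p$ a prime, and $M$ a virtual $FG$-module whose character vanishes on the $p$-regular elements. Then
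$$\sum_{C\in\mathcal C}(-1)^{|C|}\,\Psi_{G_C}(M)=0\quad\text{in } W(F).$$
\end{theoremA}

The empty chain contributes $\Psi_G(M)$, and all other terms are $p$-local. Determinants turn this into a statement about Galois automorphisms. For a rational-valued virtual character $f=\sum m_\chi\chi$ of $G$ and $\sigma\in\Gal(\Qbar/\Q)$, we put
$$D_G(f)=\prod_\chi\Bigl(\frac{|G|}{\chi(1)}\Bigr)^{m_\chi},\qquad
\varepsilon_G(f,\sigma)=\frac{\sigma\bigl(\sqrt{D_G(f)}\bigr)}{\sqrt{D_G(f)}}\prod_O\sgn(\sigma\mid O)^{m_O}.$$
Here $O$ runs over the Galois orbits on $\Irr(G)$, $m_O$ is the common multiplicity of the members of $O$, and $\sgn(\sigma\mid O)$ is the sign of the permutation induced by $\sigma$.

\begin{theoremA}\label{B}
Let $f$ be a rational-valued virtual character of $G$ that vanishes on the $p$-regular elements. Then $n=\sum_{C\in\mathcal C}(-1)^{|C|}\sum_{\psi\in\Irr(G_C)}\langle f_{G_C},\psi\rangle$ is even, and for every $\sigma\in\Gal(\Qbar/\Q)$ we have
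$$\prod_{C\in\mathcal C}\varepsilon_{G_C}(f,\sigma)=\bigl(\sigma(\sqrt{-1})/\sqrt{-1}\bigr)^{n/2}.$$
\end{theoremA}

In two situations, the forms $\Psi_G$ give a direct comparison of the two sets in the McKay conjecture.

\begin{theoremA}\label{C}
\begin{enumerate}[(i)]
\item Let $G$ be a finite group, $P\in\Syl_2(G)$ and $N=N_G(P)$. Let $a(G)$ be the product of the degrees of the characters in $\Irr_{2'}(G)$. If $\sigma\in\Gal(\Qbar/\Q)$ raises the $|G|$-th roots of unity to the $k$-th power, then, in terms of Jacobi symbols,
$$\sgn(\sigma\mid\Irr_{2'}(G))\Bigl(\frac{k}{a(G)}\Bigr)=\sgn(\sigma\mid\Irr_{2'}(N))\Bigl(\frac{k}{a(N)}\Bigr).$$
Moreover, $a(G)\equiv\pm a(N)\bmod 8$.
\item Let $G$ be a finite group of Lie type, of adjoint type and in characteristic $p$. Suzuki and Ree groups are allowed. Then the two rational quadratic spaces attached in Section~\ref{adjoint} to the semisimple characters of $G$ and to the corresponding characters of a Borel subgroup are isometric. Their Witt class is $\langle|G|_p\rangle$ if $p$ is odd and $0$ if $p=2$.
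\end{enumerate}
\end{theoremA}

Outside $\mathcal H$, one cannot ask for equivariant bijections.

\begin{theoremA}\label{D}
Let $\sigma\in\Gal(\Qbar/\Q)$. Assume that for all $n\ge1$ and $G=\GL_n(p)$ there is a $\sigma$-equivariant bijection $\Irr_{p'}(G)\to\Irr_{p'}(N_G(P))$. Then $\sigma\in\mathcal H$.
\end{theoremA}

These results fall short of the conjectures of Navarro and Turull, which we do not prove. They apply to all Galois automorphisms, but they control only Witt classes and signs.

Several ingredients are classical. Discriminants of centralizer rings were related to character degrees by Frame \cite{Fra}. The sign of the Galois action on all of $\Irr(G)$ is given by the reciprocity law of Duke and Hopkins \cite{DH}. Induction for equivariant Witt rings was developed by Dress \cite{Dre}, and the use of chains follows Webb \cite{Web} and Kn\"orr--Robinson \cite{KR}. The point of Theorem~\ref{A} is that $\Psi$ satisfies a chain identity although it does not commute with induction. The classification of finite simple groups enters only in Theorem~\ref{C}(i), through \cite{RS}.

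\section{Preliminaries}
All groups are finite and all modules are finite-dimensional. We write $R_F(G)$ for the group of virtual $FG$-modules, $\chi_M$ for the character of $M\in R_F(G)$, and $g_p$ for the $p$-part of $g\in G$. Restriction to a subgroup is often left out of the notation.

\subsection{Actions on characters}\label{actions}
Let $\mathcal H$ consist of the $\sigma\in\Gal(\Qbar/\Q)$ that act on each finite group of roots of unity of order prime to $p$ as a power of $\xi\mapsto\xi^p$.

For a Galois-stable set $X\subseteq\Irr(G)$, let $A(X)$ be the $\Q$-algebra of Galois-equivariant functions $z\colon X\to\Qbar$. It has dimension $|X|$. If $X$ is the orbit of $\chi$, then $A(X)\cong\Q(\chi)$. If $\delta_X$ is the determinant of the trace form $z\mapsto\sum_\chi z(\chi)^2$, then
\begin{equation}\label{disc}
\sigma(\sqrt{\delta_X})=\sgn(\sigma\mid X)\sqrt{\delta_X}.
\end{equation}

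\subsection{Witt groups}\label{witt}
Let $W(G,F)$ be the Grothendieck group of $FG$-modules with a nondegenerate invariant symmetric bilinear form, modulo those having a $G$-stable Lagrangian subspace. It is a ring under tensor product. There are restriction and induction maps, and $\Ind_H^G(x)\cdot y=\Ind_H^G(x\cdot y_H)$. A $G$-set defines an element of $W(G,F)$, namely its permutation module with the standard form.

We define $\inv_G\colon W(G,F)\to W(F)$ by $[V,b]\mapsto[V^G,b/|G|]$. For an $FH$-module $V$, the isomorphism $V^H\to(\Ind_H^GV)^G$, $v\mapsto\sum_{gH}g\otimes v$, multiplies the form by $|G:H|$. Hence
\begin{equation}\label{frob}
\inv_G\circ\Ind_H^G=\inv_H .
\end{equation}

For an $FG$-module $M$, let $E_G(M)\in W(G,F)$ be the class of $\End_F(M)$ with the form $\tr(xy)$. In $\End_F(M\oplus M')$, the orthogonal complement of $\End_F(M)\oplus\End_F(M')$ has the Lagrangian $\Hom_F(M,M')$. So $E_G$ extends to an additive map on $R_F(G)$. It commutes with restriction, and $\Psi_G=\inv_G\circ E_G$.

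\subsection{Chains of $p$-subgroups}
Consider the virtual $G$-set $\mathrm{St}=\sum_{C\in\mathcal C}(-1)^{|C|}[G/G_C]$. If $L\le G$ has a nontrivial normal $p$-subgroup $R$, then the poset of nontrivial $L$-stable $p$-subgroups of $G$ is contractible via $Q\le QR\ge R$, see \cite{Qui}. Thus $|\mathrm{St}^L|=0$.

\begin{lemma}\label{marks}
Let $R$ be a normal $p$-subgroup of $T\le G$. The restriction of $\mathrm{St}$ to $T$ is an integral combination of $T$-sets $T/L$ with $L\cap R=1$.
\end{lemma}
\begin{proof}
Write it as $\sum n_L[T/L]$, the sum being over classes of subgroups. Suppose that $L$ is maximal subject to $n_L\neq0$ and $L\cap R\ne1$. Then $|\mathrm{St}^L|=n_L|N_T(L):L|\neq0$. But $L\cap R$ is a nontrivial normal $p$-subgroup of $L$, a contradiction.
\end{proof}

\section{Trace forms of induced modules}
We first find generators for the group of modules in Theorem~\ref{A}. We then describe how $E_G$ behaves under induction.

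\subsection{An induction theorem}
We call $(H,Q,M_0)$ \emph{admissible} if $Q$ is a normal $p$-subgroup of $H\le G$, $M_0\in R_F(H)$, and $\chi_{M_0}(h)=0$ unless $1\ne h_p\in Q$.

\begin{prop}\label{gen}
Let $M\in R_F(G)$ be such that $\chi_M$ vanishes on the $p$-regular elements. Then $M$ is an integral combination of modules $\Ind_H^G M_0$ with $(H,Q,M_0)$ admissible.
\end{prop}
\begin{proof}
By Solomon's theorem \cite[Theorem 8.10]{Isa}, $1_G$ is an integral combination of characters $\Ind_H^G1_H$ with $H$ hyperelementary. Multiplying by $M$, we may assume that $G=Z\rtimes S$, where $S$ is an $r$-group for some prime $r$ and $Z$ is cyclic of order prime to $r$. If $r\ne p$, the Sylow $p$-subgroup $Q$ is normal and $(G,Q,M)$ is admissible. So let $r=p$.

For $K\le Z$, the sum of the idempotents of the characters of $Z$ with kernel $K$ is a central idempotent of $\Q G$. These idempotents decompose $M$. The $p$-regular elements of $G$ are those of $Z$, and $M_Z=0$, so each component satisfies the hypothesis. We may therefore assume that $M$ is a single component, belonging to $K$. Let $Q=C_S(Z/K)\unlhd S$. This is the stabilizer in $S$ of each $\theta\in\Irr(Z)$ with kernel $K$. By Clifford theory, $\chi_M$ vanishes outside $ZQ$. We use induction on $|Q|$. If $Q=1$, then $M=0$.

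Write $Z=Z_0\times Z_1$ with $Z_0=C_Z(Q)$ and $Z_1=[Z,Q]\le K$, and let $H=Z_0S$. Then $Q\unlhd H$, and the character of $M_H$ is supported on $(Z_0\times Q)\setminus Z_0$. Thus $(H,Q,M_H)$ is admissible. We have
$$\Ind_H^G M_H=M+M\otimes I,$$
where $I$ is the augmentation submodule of $F[G/H]$. The character of $M\otimes I$ vanishes on $Z$. Its irreducible constituents lie over characters $\theta\beta$ of $Z$, where $\theta$ has kernel $K$ and $\beta\neq1$ is trivial on $Z_0$. As $\theta$ is trivial on $Z_1$, the stabilizer of $\theta\beta$ in $S$ is $Q\cap S_\beta$. This is a proper subgroup of $Q$, since $Z_1=[Z_1,Q]$. So the induction hypothesis applies to every component of $M\otimes I$.
\end{proof}

\subsection{Pairs of cosets}
Let $H\le G$ and let $V$ be an $FH$-module. Write $\Ind_H^GV=\bigoplus_{a\in G/H}V_a$. For $a,b\in G/H$, possibly equal, let $T_{ab}$ be the stabilizer of the set $\{a,b\}$. The subspaces
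$$\Hom_F(V_a,V_b)+\Hom_F(V_b,V_a)$$
give an orthogonal decomposition of $\End_F(\Ind_H^GV)$ indexed by the sets $\{a,b\}$. Let $E_{ab}(V)\in W(T_{ab},F)$ be the class of the summand for $\{a,b\}$. As in Section~\ref{witt}, this class is additive in $V$. For $M_0\in R_F(H)$ we obtain
\begin{equation}\label{mackey}
E_G(\Ind_H^GM_0)=\sum_{\{a,b\}}\Ind_{T_{ab}}^G E_{ab}(M_0),
\end{equation}
with one term for each $G$-orbit of such sets. We write $M_{0,a}\in R_F(G_a)$ for the conjugate of $M_0$ belonging to $a$.

\begin{lemma}\label{pair}
Let $L\le T_{ab}$ and $L_0=L\cap G_a$. If the character of $M_{0,a}$ vanishes on $L_0$, then $E_{ab}(M_0)$ restricts to $0$ in $W(L,F)$.
\end{lemma}
\begin{proof}
Write $M_0=V-V'$ with modules $V,V'$. Then $V_a\cong V'_a$ as $FL_0$-modules. If $a=b$, then $L=L_0$ and the claim is clear. If $a\ne b$ and $L$ fixes both points, then $\Hom_F(V_a,V_b)$ is an $L$-stable Lagrangian, and likewise for $V'$. So both classes are $0$.

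Finally, suppose that $L$ interchanges $a$ and $b$. Then $V_a\oplus V_b=\Ind_{L_0}^LV_a$. Hence there is an $FL$-isomorphism $V_a\oplus V_b\to V'_a\oplus V'_b$ that respects the two summands. Conjugation by it is an $L$-equivariant isometry between the spaces defining $E_{ab}(V)$ and $E_{ab}(V')$.
\end{proof}

\begin{prop}\label{ti}
Let $M_0\in R_F(H)$, and assume that $\chi_{M_0}$ vanishes on $H\cap H^g$ for all $g\in G\setminus H$. Then $\Psi_G(\Ind_H^GM_0)=\Psi_H(M_0)$.
\end{prop}
\begin{proof}
By Lemma~\ref{pair} with $L=T_{ab}$, the terms of \eqref{mackey} with $a\ne b$ vanish. The remaining term is $\Ind_H^GE_H(M_0)$. Now apply \eqref{frob}.
\end{proof}

This applies to $H=N_G(P)$ whenever $\chi_{M_0}$ is supported on elements whose $p$-part lies in a unique Sylow $p$-subgroup. Such $p$-elements are the picky elements of Moret\'o and Rizo, see \cite{Mor}.

\subsection{The local-global identity}
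\begin{proof}[Proof of Theorem~\ref{A}]
We have $E_G(M)\cdot[G/G_C]=\Ind_{G_C}^GE_{G_C}(M)$. By \eqref{frob}, the sum in the theorem is $\inv_G(E_G(M)\cdot\mathrm{St})$. We show that $E_G(M)\cdot\mathrm{St}=0$ in $W(G,F)$.

By Proposition~\ref{gen}, we may assume that $M=\Ind_H^GM_0$ with $(H,Q,M_0)$ admissible. By \eqref{mackey}, it suffices to prove $E_{ab}(M_0)\cdot\mathrm{St}=0$ in $W(T_{ab},F)$ for all $a,b$. Let $Q_a\unlhd G_a$ be the conjugate of $Q$ belonging to $a$, and put
$$R=(Q_a\cap G_b)(Q_b\cap G_a).$$
The two factors are normal $p$-subgroups of $G_a\cap G_b$, and $T_{ab}$ permutes them. So $R$ is a normal $p$-subgroup of $T_{ab}$. By Lemma~\ref{marks}, it is enough to show that $E_{ab}(M_0)$ restricts to $0$ on each $L\le T_{ab}$ with $L\cap R=1$.

For such an $L$, the group $L_0=L\cap G_a$ also fixes $b$, so $L_0\cap Q_a\le L\cap R=1$. By admissibility, the character of $M_{0,a}$ vanishes on $L_0$. Lemma~\ref{pair} completes the proof.
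\end{proof}

\section{Galois automorphisms and character degrees}
\subsection{Signs of Galois automorphisms}\label{signs}
To remove the Schur indices, we choose a field $F$ in which $\Q$ is algebraically closed and over which every Galois orbit sum of irreducible characters of a subgroup of $G$ is afforded by a module. To construct it, take the Severi--Brauer varieties of the simple components of the algebras $\Q H$, $H\le G$, over their centres, and restrict scalars to $\Q$. The product of these varieties is geometrically integral, and we let $F$ be its function field. The map $\Q^\times/\Q^{\times2}\to F^\times/F^{\times2}$ is injective.

Let $O$ be the Galois orbit of $\chi\in\Irr(G)$. The $FG$-module affording $\sum_{\psi\in O}\psi$ has endomorphism ring $F\otimes A(O)$, and $z\in A(O)$ acts on it with trace $\chi(1)\sum_\psi z(\psi)$. Let $q_O$ be the trace form of $A(O)$ scaled by $|G|/\chi(1)$. If $M\in R_F(G)$ affords $f$, then $\Psi_G(M)$ is represented by the virtual rational quadratic space
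\begin{equation}\label{det}
q_G(f)=\sum_O m_Oq_O,\quad\text{of rank }\sum_\chi m_\chi\text{ and determinant }D_G(f)\prod_O\delta_O^{m_O}.
\end{equation}
By \eqref{disc}, $\sigma$ multiplies a square root of this determinant by $\varepsilon_G(f,\sigma)$.

\begin{proof}[Proof of Theorem~\ref{B}]
The virtual space $\sum_C(-1)^{|C|}q_{G_C}(f)$ has rank $n$. By Theorem~\ref{A}, it becomes a multiple of the hyperbolic plane over $F$. So $n$ is even and the determinant is $(-1)^{n/2}$ modulo squares in $F$, hence modulo squares in $\Q$. Now apply $\sigma$ to a square root of it.
\end{proof}

\subsection{Defects}
Over a $p$-adic field, Theorem~\ref{A} gives a local formula for the parity of the defect of a single character. Let $p^{d(\psi)}$ be the $p$-part of $|H|/\psi(1)$ for $\psi\in\Irr(H)$. A \emph{family} is an orbit on $\Irr(H)$ of the Galois automorphisms fixing all $p'$-roots of unity. We choose a member $\psi_O$ of each family $O$.

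\begin{prop}
Let $p$ be odd and let $\chi\in\Irr(G)$ be $p$-rational. Then
$$d(\chi)\equiv\sum_{\emptyset\ne C\in\mathcal C}\ \sum_{O}\langle\chi_{G_C},\psi_O\rangle\bigl(|O|\,d(\psi_O)+|O|-1\bigr)\mod 2,$$
where $O$ runs over the families of $G_C$.
\end{prop}
\begin{proof}
Let $F/\Q_p$ be a finite unramified extension, with ring of integers $\mathcal O$ and valuation $v$. We choose it so large that, for every subgroup of $G$, the families are the Galois orbits over $F$ and all Schur indices over $F$ are $1$. The parity of $v(\det)$ is a homomorphism $\partial\colon W(F)\to\mathbb Z/2$.

For a family $O$ of $H$, the extension $F(\psi_O)/F$ is cyclic and totally ramified of degree $|O|$. Its discriminant has odd valuation exactly when inertia induces an odd permutation of $O$, that is, when $|O|$ is even. So $\partial\Psi_H$ takes the value $|O|d(\psi_O)+|O|-1$ on the simple module belonging to $O$.

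Next, $\partial\Psi_H$ vanishes on the modules coming from projective $\mathcal OH$-lattices. For a free lattice, the form on its endomorphism ring has a permutation matrix as Gram matrix. The endomorphism ring of a direct summand is an orthogonal direct summand of this ring, so it is unimodular as well.

Let $M$ afford $\chi$. The cokernel of the Cartan map is a finite $p$-group \cite[Section 16.1]{Ser}. So there are $j\geq0$ and a virtual projective module $\Phi$ such that Theorem~\ref{A} applies to $p^jM-\Phi$. The restrictions of $\Phi$ are projective and $p$ is odd. Hence $\sum_C\partial\Psi_{G_C}(M)=0$, which is the claim.
\end{proof}

\subsection{Characters of odd degree}
\begin{proof}[Proof of Theorem~\ref{C}(i)]
We may assume that $|G|$ is even, as otherwise $N=G$. Denote the two sides of the claimed equation by $\eta_G(\sigma)$ and $\eta_N(\sigma)$. Both are characters of $\Gal(\Qbar/\Q)$.

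Let $F$ be as in Section~\ref{signs} and let $\rho$ be the regular character of $G$. In the basis of right multiplications by elements of $G$, the form $\Psi_G(FG)$ has a permutation matrix as Gram matrix. So $q_G(\rho)$ has determinant $\pm1$ modulo squares, and $\varepsilon_G(\rho,\sigma)=1$ for all $\sigma$ fixing $\sqrt{-1}$.

Here $m_\chi=\chi(1)$, so only the characters of odd degree contribute to $\varepsilon_G(\rho,\sigma)$. Their number is even, because $\sum\chi(1)^2=|G|$. Hence $D_G(\rho)$ equals $a(G)$ up to a square. If $\sigma$ fixes $\sqrt{-1}$, it multiplies $\sqrt{a(G)}$ by the Jacobi symbol $(k/a(G))$, as one sees from quadratic Gauss sums. Thus $\eta_G$ is trivial on $\Gal(\Qbar/\Q(\sqrt{-1}))$. The same holds for $\eta_N$.

By \cite{RS}, each $\sigma\in\mathcal H$ fixes equally many characters in $\Irr_{2'}(G)$ and $\Irr_{2'}(N)$. Applying this to the powers of $\sigma$ shows that it has the same sign on both sets. Let $\sigma_0\in\mathcal H$ invert the roots of unity of $2$-power order and fix those of odd order. Its Jacobi symbols are $1$, so $\eta_G(\sigma_0)=\eta_N(\sigma_0)$. As $\sigma_0$ moves $\sqrt{-1}$, we get $\eta_G=\eta_N$.

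Finally, take $\sigma\in\mathcal H$ squaring the roots of unity of odd order. Then $(2/a(G))=(2/a(N))$, which is the congruence modulo $8$.
\end{proof}

\section{Groups of Lie type in defining characteristic}
\subsection{Adjoint groups, Suzuki groups and Ree groups}\label{adjoint}
Let $G$ be the group of fixed points of a Steinberg endomorphism of a simple algebraic group of adjoint type in characteristic $p$. Let $B=UT$ be a Borel subgroup of $G$, so that $U\in\Syl_p(G)$ and $B=N_G(U)$. Let $U^*\le U$ be the group of fixed points of the product of the positive non-simple root subgroups. We use the following facts, see \cite[Chapter 8]{Car}.
\begin{enumerate}[(a)]
\item We have $B/U^*\cong\prod_{i\in I}\AGL_1(q_i)$, where $I$ is the set of orbits of the endomorphism on the simple roots and the $q_i$ are powers of $p$. The regular unipotent elements of $B$ are the elements of $U$ that are nontrivial in every factor. Each of them lies in only one conjugate of $B$.
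\item For $J\subseteq I$, let $\psi_J$ be a linear character of $U/U^*$ that is nontrivial exactly on the factors in $J$. The Alvis--Curtis dual of the Gelfand--Graev character is
$$\sum_{J\subseteq I}(-1)^{|J|}\Ind_U^G\psi_J=\sum_{\chi\in X_G}s_\chi\chi,\qquad s_\chi=\pm1,$$
where $X_G$ is the set of semisimple characters of $G$. We have $|X_G|=\prod_iq_i$.
\end{enumerate}
Let $X_B=\Irr(B/U^*)$. For $\psi\in X_B$, let $s_\psi=\pm1$ be its value on the regular unipotent elements. Apart from the exceptions listed in \cite[11.4]{FT}, we have $X_G=\Irr_{p'}(G)$ and $X_B=\Irr_{p'}(B)$. The two quadratic spaces in Theorem~\ref{C}(ii) are
$$A(X_H),\qquad z\mapsto\sum_{\chi\in X_H}s_\chi\frac{|H|}{\chi(1)}\,z(\chi)^2\qquad(H=G,B).$$

\begin{proof}[Proof of Theorem~\ref{C}(ii)]
The group $\AGL_1(q)$ has $q-1$ linear characters. Their sum is afforded by the regular module $\Q[\F_q^\times]$ of its cyclic quotient. The one remaining irreducible character is afforded by the augmentation submodule $Y_q$ of the permutation module $\Q[\F_q]$. The character of $M_q=\Q[\F_q^\times]-Y_q$ is supported on the nontrivial translations.

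In $\End(\Q[\F_q^\times])$, each pair $\{t,t^{-1}\}$ with $t^2\ne1$ spans a hyperbolic plane, and each $t$ with $t^2=1$ contributes $\langle q\rangle$. Also $\Psi(Y_q)=\langle q\rangle$. Hence $\Psi(M_q)$ is $\langle q\rangle$ for odd $q$ and $0$ for even $q$.

Let $M_0\in R_\Q(B)$ be inflated from the outer tensor product of the $M_{q_i}$. Then $\Psi_B(M_0)=\langle|U^*|\rangle\prod_i\Psi(M_{q_i})$, which is $\langle|U|\rangle$ for odd $p$ and $0$ for $p=2$. The character of $M_0$ is
$$\sum_{\psi\in X_B}s_\psi\psi=\sum_{J\subseteq I}(-1)^{|J|}\Ind_U^B\psi_J,$$
and it is supported on the regular unipotent elements. By (a) and Proposition~\ref{ti}, we have $\Psi_G(\Ind_B^GM_0)=\Psi_B(M_0)$. By (b), $\Ind_B^GM_0$ affords $\sum_{\chi\in X_G}s_\chi\chi$.

Every character in $X_G$ or $X_B$ thus occurs with multiplicity $\pm1$ in a virtual rational module, so it has Schur index $1$. As in \eqref{det}, our two quadratic spaces represent $\Psi_G(\Ind_B^GM_0)$ and $\Psi_B(M_0)$. They are Witt equivalent and both have dimension $\prod_i q_i$, so they are isometric.
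\end{proof}

\subsection{General linear groups}
\begin{proof}[Proof of Theorem~\ref{D}]
Let $\sigma$ act on the $p'$-roots of unity by the profinite exponent $k$, and let $g=\gcd(k-1,p-1)$. The $p'$-characters of $\GL_n(p)$ are its semisimple characters. They correspond to the multisets of $n$ elements of $\overline{\F}_p^\times$ that are stable under $x\mapsto x^p$, and $\sigma$ acts on these by $x\mapsto x^k$, see \cite{SV}. The local $p'$-characters are the irreducible characters of $\F_p^\times\times\AGL_1(p)^{n-1}$, and $\sigma$ fixes $g(g+1)^{n-1}$ of them. The hypothesis therefore gives
$$\prod_O\bigl(1-t^{|O|}\bigr)^{-1}=\frac{1-t}{1-(g+1)t},$$
where $O$ runs over the orbits of $\langle p,k\rangle$ on $\overline{\F}_p^\times$. Let $Y_m\subseteq\F_{p^m}^\times$ be the union of the orbits of length dividing $m$. Taking logarithmic derivatives, we find
$$|Y_m|=(g+1)^m-1\quad\text{for all }m\geq1.$$

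Assume first that $g=p-1$. Then $Y_m=\F_{p^m}^\times$. A generator of this group already has $m$ conjugates under $x\mapsto x^p$, so $k$ is a power of $p$ modulo $p^m-1$. This holds for all $m$, so $\sigma\in\mathcal H$.

In general, the previous paragraph applies to $\sigma^{p-1}$. Let $r>p$ be a prime. Then $k^{p-1}\equiv p^{\,j(p-1)}\bmod(p^r-1)$ for a unique $j$ modulo $r$. We claim that
$$Y_r=\{x\in\F_{p^r}^\times\mid x^k=x^{p^j}\}.$$
The right-hand side is clearly contained in $Y_r$. Conversely, let $x\in Y_r$. If $x\in\F_p$, its orbit has fewer than $r$ elements, so it is fixed. Otherwise its orbit consists of its $r$ Frobenius conjugates. Then $x^k=x^{p^l}$ for some $l$, and $l(p-1)\equiv j(p-1)\bmod r$. This proves the claim.

Thus $Y_r$ is a subgroup, and $(g+1)^r-1$ divides $p^r-1$ for all primes $r>p$. By \cite{BCZ}, multiplicatively independent integers $a,b\ge2$ satisfy $\gcd(a^r-1,b^r-1)<e^{\epsilon r}$ for every $\epsilon>0$ and all large $r$. So $g+1$ and $p$ are multiplicatively dependent. This forces $g=p-1$, and we are in the first case.
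\end{proof}

\subsection{Some explicit groups}
For $G=A_5\cong\mathrm{PGL}_2(4)$, the odd degrees are $1,5,3,3$, with signs $+,+,-,-$. The global form in Theorem~\ref{C}(ii) is $\langle15,3\rangle\perp\langle-5\rangle\otimes\langle2,2\delta\rangle$, where $\Q(\sqrt\delta)$ is the field of the characters of degree $3$. It is hyperbolic, so its determinant is a square and $\delta=5$ up to squares. Thus the degrees account for the discrepancy mentioned in the introduction.

For $G={}^2\mathsf B_2(8)$, the odd degrees are $1$, $65$ (three times), $35$ (three times) and $91$. Each triple is a Galois orbit with a cyclic cubic field of values, whose trace form is $\langle1,1,1\rangle$. The theorem says that
$$\langle455,\,7,\,7,\,7,\,-13,\,-13,\,-13,\,-5\rangle$$
is hyperbolic over $\Q$. The characters of degree $35$ have conductor $13$, which does not divide the order of the Borel subgroup. So the two quadratic spaces are isometric although the algebras $A(X_G)$ and $A(X_B)$ are not isomorphic.

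\end{document}
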